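\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\H{\mathbb{H}}
\def\bx{\mathbf{x}} \def\K{\mathcal{K}} \def\M{\mathcal{M}} \def\ds{\mathsf{s}}
\def\tt{\tilde\tau} \def\g{\gamma} \def\s{\sigma} \def\th{\theta}
\def\saw#1{(\!(#1)\!)}
\DeclareMathOperator{\im}{Im} \DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn} \DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Rademacher expansions of genus-one superstring amplitudes]{Convergence of the Rademacher expansions of\\ genus-one open and closed superstring amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

\noindent We prove that the Rademacher expansions of the genus-one four-point amplitudes of Type~I and Type~II superstring theory converge, and that their sums are the amplitudes defined by Witten's $i\varepsilon$ prescription, at all real non-zero kinematics away from the poles. This settles problems left open by Eberhardt and Mizera and by Baccianti, Eberhardt and Mizera. The main step is a power saving for exponential sums whose phases are partial sums of the sawtooth function. It implies that genus-one Koba--Nielsen integrals, with any number of points, decay like a power of~$c$ on the Ford circle of~$a/c$.

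\section{Introduction}

\noindent For $\tau$ in the upper half-plane $\H$, $\bx=(x,y)\in\R^2$ and $z=x+y\tau$, let
\[
\vartheta(z,\tau)=\frac{\th_1(z,\tau)}{\eta(\tau)},\qquad g(\bx,\tau)=e^{\pi iyz}\,\vartheta(z,\tau),
\]
where $\th_1$ is the odd Jacobi theta function and $\eta$ is Dedekind's function. Fix $n\ge3$ and parameters $s_{ij}$ ($1\le i<j\le n$), and consider the \emph{Koba--Nielsen integrals}
\begin{align}
I(\tau)&=\int_X\ \prod_{i<j}\Theta_{ij}^{-s_{ij}}\,dx_1\cdots dx_{n-1},\label{defI}\\
J(\tau,\tau')&=\int_{(\R^2/\Z^2)^{n-1}}\prod_{i<j}\Big(g(\bx_i-\bx_j,\tau)\,\overline{g(\bx_i-\bx_j,\tau')}\Big)^{-s_{ij}}\,d\bx_1\cdots d\bx_{n-1},\label{defJ}
\end{align}
with $\bx_n=0$. The first belongs to the open string. Here each $y_i\in\{0,\frac12\}$ is fixed, $X$ is a connected component of the set of $(x_i)\in(\R/\Z)^{n-1}$ for which the points $\bx_i=(x_i,y_i)$ are distinct, and
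\[
\Theta_{ij}=\vartheta(\{x_i-x_j\},\tau)\quad\text{if }y_i=y_j,\qquad \Theta_{ij}=\th_4(x_i-x_j,\tau)/\eta(\tau)\quad\text{if }y_i\ne y_j .
\]
The \emph{planar} case is the one where all $y_i$ vanish. The second integral belongs to the closed string. The powers are defined by the logarithms that are real for $\tau\in i\R$ in~(\ref{defI}), and for $\tau=\tau'$ in~(\ref{defJ}).

Both integrals converge for $\re s_{ij}<0$. They continue meromorphically in the $s_{ij}$, with poles only where some sum $s_S=\sum_{i<j,\ i,j\in S}s_{ij}$, $|S|\ge2$, is an integer $\ge|S|-1$ (Proposition~\ref{Preg}). We call the parameters \emph{admissible} if they are real, not all zero, and avoid these hyperplanes. For the superstring amplitudes \cite{GSW} one takes $n=4$ and
\[
s_{12}=s_{34}=s,\qquad s_{14}=s_{23}=t,\qquad s_{13}=s_{24}=u,\qquad s+t+u=0 .
\]
Admissibility then means that the Mandelstam variables $s,t,u$ are real, not all zero, and that none of them is a positive integer. In the physical region $s>0$, $t,u\le0$ this excludes only the resonances $s\in\Z$.

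An amplitude is obtained by integrating over $\tau$. The traditional domains give divergent integrals, and have to be deformed near the cusps as prescribed by Witten~\cite{Wi}. For rational $\kappa=a/c$ in lowest terms, $c>0$, let $C_\kappa$ be the Ford circle, of diameter $1/c^2$ and tangent to $\R$ at~$\kappa$, oriented clockwise. For rational $\kappa_1<\kappa_2$ let $P(\kappa_1,\kappa_2)$ be a path in $\H$ that leaves $\kappa_1$ along the right half of $C_{\kappa_1}$ and reaches $\kappa_2$ along the right half of $C_{\kappa_2}$. Up to normalization and an explicit contribution from~$i\infty$, the planar Type~I amplitude is the integral of $I$ over $P(0,\frac12)$. Eberhardt and Mizera~\cite{EM} replaced this path by infinitely many Ford circles, as in Rademacher's work on partitions~\cite{Ra}, and evaluated the integral over each circle.

Termwise estimates bound the resulting series only by $\sum1/c$. Its convergence was proved in~\cite{EM} at positive integers~$s$, where the amplitude has double poles and Gauss sums appear. For other energies, Appendix~B of that paper gives a heuristic argument based on random phases, and leaves the required estimate open. Our first result, proved in Section~\ref{Sopen}, covers both the planar and the non-planar case.

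\begin{thmA}
For admissible parameters and rational $\kappa_1<\kappa_2$ we have
\begin{equation}\label{openformula}
\int_{P(\kappa_1,\kappa_2)}I(\tau)\,d\tau=\sum_{\kappa_1<a/c\le\kappa_2}\ \int_{C_{a/c}}I(\tau)\,d\tau .
\end{equation}
The integrals and the series converge absolutely, and for some $\delta>0$ the terms with $c>N$ contribute $O(N^{-\delta})$.
\end{thmA}

We now pass to closed strings. The function
\[
f(\tau,\tt)=-4\,(\tau+\tt)^{-2}\,J\big(\tau,-\overline{\tt}\big)
\]
is holomorphic on $\H\times\H$. Write $\tau=\tau_1+i\tau_2$ and let $\mathcal F_1$ be the part $\tau_2\le1$ of the standard fundamental domain of $\Gamma={\rm PSL}_2(\Z)$. Put
\begin{equation}\label{defA}
A^\pm=\int_{\mathcal F_1}f(\tau,-\bar\tau)\,d\tau_1d\tau_2+\int_0^1d\tau_1\int_1^{1\pm i\infty}f(\tau_1+i\tau_2,-\tau_1+i\tau_2)\,d\tau_2 .
\end{equation}
For $n=4$, the number $A^+$ is the genus-one four-graviton amplitude of Type~II theory with its polarization factor removed, and $A^-$ is its complex conjugate.

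Baccianti, Chandra, Eberhardt, Hartman and Mizera~\cite{BCEHM} found a Rademacher formula for such modular integrals, valid under a decay hypothesis on~$f$. It was applied to $A^+$ in~\cite{BEM}, and it underlies the finite-energy computations in~\cite{BEM2,EM2}. The hypothesis was not established for this integrand, and the validity of the expansion is assumed in \cite[\S3.2]{BEM} on numerical evidence. With $\ds(a,c)$ the Dedekind sum, its terms are
\begin{equation}\label{defAac}
A^\pm_{a/c}=\int_{\R+i}d\tau\int_{C_{a/c}}d\tt\ \Big[\frac1{12i}\Big(\tau-\tt+\frac{2a}c\Big)+i\Big(\ds(a,c)\pm\frac14\Big)\Big]f(\tau,\tt).
\end{equation}
Our second result is proved in Section~\ref{Sclosed}.

\begin{thmB}
For admissible parameters the integrals (\ref{defA}) and (\ref{defAac}) converge absolutely, and
\[
A^\pm=\sum_{c=1}^\infty\ \sum_{\substack{0\le a<c\\(a,c)=1}}A^\pm_{a/c}.
\]
This series converges absolutely, and for some $\delta>0$ the terms with $c>N$ contribute $O(N^{-\delta}\log^2(2N))$.
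\end{thmB}

Both theorems come from the decay of $I$ and $J$ on Ford circles (Theorem~\ref{Tdecay}). The modulus of the integrands is modular invariant and does not decay, so all of the saving comes from their argument. We show in Section~\ref{Sarg} that this argument is governed by partial sums of the sawtooth function, and we estimate the corresponding one-variable exponential sum in Section~\ref{Sexp}. At physical energies the integrands also have non-integrable singularities. In Section~\ref{SKN} we remove these, uniformly in~$c$, and reduce the $n$-point integrals to the one-variable sum.

We end with some remarks on the scope of the results. The terms of our series are the contour integrals over single Ford circles. In \cite{EM,BEM} each of them is evaluated as a finite sum over winding numbers and mass levels. We neither use nor repeat this evaluation, and absolute convergence refers to the series left after these finite sums have been performed. For $n=4$ the theorems concern the complete amplitudes. For $n>4$ the superstring integrands contain further factors, which we do not treat. Finally, we have not tried to optimize~$\delta$. It has to degenerate at low energy: if all $s_{ij}$ vanish, then $I$ is a positive constant, every term on the right of~(\ref{openformula}) is zero, and the left-hand side is not.

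\section{Exponential sums with sawtooth phases}\label{Sexp}

\noindent We write $e(x)=e^{2\pi ix}$ and $\saw x=\{x\}-\frac12$, and $\|x\|$ for the distance from $x$ to~$\Z$. Let $\alpha=d/c$ be in lowest terms, with $c\ge1$. For real $\th$ define $S_\th(m)$, $m\in\Z$, by
\[
S_\th(0)=0,\qquad S_\th(m)-S_\th(m-1)=\saw{\th+m\alpha}.
\]

\begin{thm}\label{Texp}
For every real $s\neq0$ there are $\delta>0$ and $C$, depending only on~$s$, such that
\[
\Big|\sum_m e\big(sS_\th(m)+\xi m\big)\Big|\le C\,c^{1-\delta}
\]
for all $\alpha=d/c$, all real $\th$ and $\xi$, and every range of at most $c$ consecutive integers~$m$.
\end{thm}

This is a quantitative relative of von Neumann's theorem on the weak mixing of flows under a piecewise linear roof~\cite{vN}. Estimating twisted Birkhoff sums one scale at a time is a familiar strategy, used for instance by Bufetov and Solomyak~\cite{BS}. Obtaining a fixed gain from a non-vanishing second difference of the phase is in the spirit of Dolgopyat's method~\cite{Do}. The point here is uniformity in~$\alpha$, with no Diophantine condition.

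\subsection{Elementary properties}

Put
\[
P^N_\th(\xi)=\sum_{m=0}^{N-1}e\big(sS_\th(m)+\xi m\big),\qquad M(N)=\sup_{N'\le N,\ \th,\ \xi}\big|P^{N'}_\th(\xi)\big| .
\]
Since $S_\th(m+k)=S_\th(m)+S_{\th+m\alpha}(k)$, the sum over any range of at most $N$ consecutive integers is bounded by $M(N)$. In particular
\begin{equation}\label{triv}
M(H)\le 2\,(H/N)\,M(N)\qquad(H\ge N).
\end{equation}
If $\lfloor\th+\eta+k\alpha\rfloor=\lfloor\th+k\alpha\rfloor$ for $1\le k\le N$, then
\begin{equation}\label{shift}
S_{\th+\eta}(m)=S_\th(m)+m\eta\quad(0\le m\le N),\qquad P^N_{\th+\eta}(\xi)=P^N_\th(\xi+s\eta).
\end{equation}
Bernstein's inequality for trigonometric polynomials gives
\begin{equation}\label{bern}
\big|P^N_\th(\xi)-P^N_\th(\xi')\big|\le2\pi N\,|\xi-\xi'|\,M(N).
\end{equation}

Let $p_j/q_j$ be the convergents of $\alpha$, with $1=q_0\le q_1<\dots<q_r=c$, and put $\eta_j=q_j\alpha-p_j$. We use the standard facts that $q_{j+2}\ge2q_j$, and that for $j<r$
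\begin{equation}\label{cf}
\frac1{2q_{j+1}}\le|\eta_j|\le\frac1{q_{j+1}},\qquad \|k\alpha\|\ge|\eta_j|\quad(0<k<q_{j+1}).
\end{equation}

\subsection{Large and small partial quotients}

\begin{lemma}\label{Llarge}
There is $C_1=C_1(s)$ such that $M(q_{j+1})\le C_1(q_{j+1}/q_j)^{1/2}M(q_j)$ for all $j<r$.
\end{lemma}
\begin{proof}
Write $q=q_j$, $\eta=\eta_j$ and $R=q_{j+1}/q$. A sum of length at most $q_{j+1}$ consists of $B\le R$ blocks of length $q$ and a remainder bounded by $M(q)$. The block with index $b$, $0\le b<B$, contributes
\[
e\big(sS_\th(bq)+\xi bq\big)\,P^q_{\th+b\eta}(\xi).
\]
As $b$ varies, $b\eta$ sweeps out an interval of length less than $1/q$. By~(\ref{cf}), the points $\th+k\alpha$ with $1\le k\le q$ are $1/(2q)$-separated modulo~1. So the range of $b$ splits into at most three intervals, on each of which all the numbers $\lfloor\th+b\eta+k\alpha\rfloor$ are constant.

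Consider one such interval. By~(\ref{shift}), the difference $S_\th((b+1)q)-S_\th(bq)=S_{\th+b\eta}(q)$ is an affine function of $b$ with slope $q\eta$. Hence $sS_\th(bq)+\xi bq$ is a quadratic polynomial in $b$ with second derivative $\lambda=sq\eta$, where $|s|/(2R)\le|\lambda|\le|s|/R$. By van der Corput's test \cite[Theorem~5.9]{Ti}, the partial sums of the first factor are
\[
\ll R|\lambda|^{1/2}+|\lambda|^{-1/2}\ll_sR^{1/2}.
\]
The second factor is bounded by $M(q)$. By (\ref{shift}) and~(\ref{bern}), its total variation is at most $2\pi q|s|R|\eta|M(q)\le2\pi|s|M(q)$. Partial summation completes the proof.
\end{proof}

\begin{lemma}\label{Lsmall}
For every $R_0\ge2$ there are $L\ge1$ and $\rho\in(0,1)$, depending only on $s$ and $R_0$, with the following property. If $j+L\le r$ and $q_{k+1}\le R_0q_k$ for $j\le k<j+L$, then
\[
M(q_{j+L})\le\rho\,(q_{j+L}/q_j)\,M(q_j).
\]
\end{lemma}
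\begin{proof}
We first fix the constants. Choose $l$ with $2^{\lfloor l/2\rfloor}\ge\max(36,2|s|)$, and let $\epsilon=\min(\frac12,\frac12|s|R_0^{-l-1})$. By compactness there is $\beta\in(0,1)$ such that any four numbers $a_1,\dots,a_4$ of modulus one with $a_1\bar a_2\bar a_3a_4=e(x)$, $\epsilon\le|x|\le\frac12$, satisfy
\[
|a_1+a_2+a_3+a_4|\le4(1-\beta).
\]
Choose $l_0$ with $2^{\lfloor l_0/2\rfloor}\ge\max(60,8\pi|s|/\beta)$, and then $L$ with $2^{\lfloor(L-l_0-l)/2\rfloor}\ge96/\beta$. Put $i=j+l_0$, $i'=i+l$ and
\[
N=q_j,\qquad q=q_i,\qquad q'=q_{i'},\qquad H=q_{j+L},\qquad\eta=\eta_i,\qquad\eta'=\eta_{i'} .
\]
By~(\ref{cf}) and the hypothesis, $\epsilon\le|sq\eta'|\le\frac12$.

Let $a_m=e(sS_\th(m)+\xi m)$ and $\Sigma=\sum_{0\le m<H'}a_m$, where $H'\le H$. Put
\[
W(m)=\sum_{k=0}^{N-1}a_{m+k}=a_m\,P^N_{\th+m\alpha}(\xi).
\]
Shifting the range of $\Sigma$ by at most $3q'$ changes it by at most $2M(3q')\le12(q'/N)M(N)$. We average over the shifts $h+k$ with $h\in\{0,q,q',q+q'\}$ and $0\le k<N$, and get
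\begin{equation}\label{avg}
|\Sigma|\le\frac1{4N}\sum_{m=0}^{H-1}\big|W(m)+W(m+q)+W(m+q')+W(m+q+q')\big|+\frac{12q'}NM(N).
\end{equation}

Call $m$ \emph{good} if
\[
\|\th+(m+k)\alpha\|>2|\eta|\quad(1\le k\le N),\qquad \|\th+(m+k)\alpha\|>|\eta'|\quad(1\le k\le q).
\]
By~(\ref{cf}), among $q_{i+1}$ consecutive points $\th+k\alpha$ at most five are within $2|\eta|$ of an integer, and among $q_{i'+1}$ consecutive points at most three are within $|\eta'|$. So the number of $m\in[0,H)$ that are not good is at most
\[
15HN/q_{i+1}+9Hq/q_{i'+1}\le H/2 .
\]

Let $m$ be good, and let $h$ be one of our four shifts. Modulo~1, $h\alpha$ has size at most $2|\eta|$. The first condition, with (\ref{shift}) and~(\ref{bern}), gives
\[
\big|W(m+h)-a_{m+h}P^N_{\th+m\alpha}(\xi)\big|\le4\pi|s|N|\eta|\,M(N)\le\tfrac12\beta M(N).
\]
The second condition, with~(\ref{shift}), gives
\[
S_\th(m+q+q')-S_\th(m+q')-S_\th(m+q)+S_\th(m)=S_{\th+m\alpha+\eta'}(q)-S_{\th+m\alpha}(q)=q\eta' ,
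\]
so that $a_m\bar a_{m+q}\bar a_{m+q'}a_{m+q+q'}=e(sq\eta')$. Therefore the absolute value in~(\ref{avg}) is at most $4(1-\beta/2)M(N)$ for good~$m$. It is at most $4M(N)$ for every~$m$. Since $12q'\le\beta H/8$, the lemma holds with $\rho=1-\beta/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{Texp}}

Let $\mu_j=M(q_j)/q_j$, so that $\mu_0=1$. Take $R_0=\max(2,(2C_1)^4)$, let $L$ and $\rho$ be as in Lemma~\ref{Lsmall}, and put
\[
\delta=\min\Big(\frac1{4L},\ \frac{\log(1/\rho)}{L\log R_0}\Big).
\]
Starting from $j=0$, we repeatedly pass to a larger index $j'$ with $\mu_{j'}\le(q_{j'}/q_j)^{-\delta}\mu_j$.

Suppose that some $k$ with $j\le k<\min(j+L,r)$ has $R=q_{k+1}/q_k>R_0$. Take the least such $k$, and let $j'=k+1$. Lemma~\ref{Llarge} and~(\ref{triv}) give $\mu_{j'}\le2C_1R^{-1/2}\mu_j\le R^{-1/4}\mu_j$, which suffices because $q_{j'}/q_j\le R^L$. If there is no such $k$ and $j+L\le r$, we take $j'=j+L$ and use Lemma~\ref{Lsmall}. Otherwise we stop. At that point $q_j\ge cR_0^{-L}$, and so $\mu_r\le2\mu_j\le2R_0^{L\delta}c^{-\delta}$.\qed

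\section{The argument of the theta function}\label{Sarg}

\noindent The function $g$ is a Siegel function~\cite{KL}. The transformation laws of $\th_1$ and $\eta$ give
\begin{equation}\label{per}
g((x+1,y),\tau)=-e^{\pi iy}g(\bx,\tau),\qquad g((x,y+1),\tau)=-e^{-\pi ix}g(\bx,\tau),
\end{equation}
and, for $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in{\rm SL}_2(\Z)$,
\begin{equation}\label{mod}
g\big((x,y),\g\tau\big)=\varepsilon(\g)\,g\big((dx+by,\,cx+ay),\tau\big),\qquad|\varepsilon(\g)|=1 .
\end{equation}
For $0<y<1$, Jacobi's product formula reads
\begin{equation}\label{prod}
g(\bx,\tau)=i\,e(\tau/12)\,\exp\big(\pi i(y-1)(x+y\tau)+L(x,y)\big),
\end{equation}
where, with $\Log$ the principal branch,
\[
L(x,y)=\sum_{k\ge0}\Log\big(1-e(x+(k+y)\tau)\big)+\sum_{k\ge1}\Log\big(1-e(-x+(k-y)\tau)\big).
\]

From now on $\K$ denotes a compact subset of~$\H$, and implied constants may depend on $\K$ and on the exponents $s$, $s_{ij}$. For a 1-periodic function $W$, let $\|W\|_A$ be the sum of the absolute values of its Fourier coefficients. By the Cauchy--Schwarz inequality, $\|W\|_A\le\|W\|_2+\|W'\|_2$. For $|w|<1$ the derivative of $\Log(1-we(\pm x))$ has $L^2$-norm $2\pi|w|(1-|w|^2)^{-1/2}$. Hence for real $s$ and $\tau\in\K$
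\begin{equation}\label{wiener}
\big\|e^{is\im L(\,\cdot\,,y)}\big\|_A\ll\big(y(1-y)\big)^{-1/2}.
\end{equation}
This bound is integrable in~$y$.

\begin{lemma}\label{Larg}
Along any segment of the line $t\mapsto(\th+t\alpha,t)$ that avoids $\Z^2$, a continuous argument of $g(\,\cdot\,,\tau)$ is given, for $t=m+y$ with $m\in\Z$ and $0<y<1$, by
\[
{\rm const}+\pi\th t+\pi(\alpha+\re\tau)(y^2-y)+\im L(\th+t\alpha,y)-2\pi S_\th(m).
\]
\end{lemma}
\begin{proof}
By (\ref{per}) and~(\ref{prod}), on the interval $m<t<m+1$ the argument differs by a constant from
\[
-\pi(m+1-y)(\th+t\alpha)+\pi(y^2-y)\re\tau+\im L(\th+t\alpha,y).
\]
Since $(m+1-y)t=m^2+m+y-y^2$, this differs by a constant from the stated expression. It remains to see that the stated expression is continuous at integers~$t$. For $x\notin\Z$ we have
\[
L(x,0^+)-L(x,1^-)=\Log(1-e(x))-\Log(1-e(-x))=2\pi i\saw x ,
\]
and this jump is cancelled by the jump of $-2\pi S_\th(m)$.
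\end{proof}

\begin{prop}\label{Pphase}
Let $s\ne0$ be real, and let $\delta$ be as in Theorem~\ref{Texp}. Let $\tau=\g\tau_0$, where $\tau_0\in\K$ and $\g$ has lower left entry $c\ge1$. If the segment $(0,1)\times\{y\}$ avoids $\Z^2$, then, uniformly in $y$ and in $\xi\in\R$,
\[
\int_0^1e^{-is\arg g((x,y),\tau)}\,e(\xi x)\,dx\ll c^{-\delta},
\]
where $\arg$ is any continuous branch on the segment.
\end{prop}
\begin{proof}
Put $t=cx+ay$, $\alpha=d/c$ and $\th=-y/c$. By~(\ref{mod}), $g((x,y),\tau)$ is a constant multiple of $g((\th+t\alpha,t),\tau_0)$. Here $t$ runs over an interval of length $c$, and $dx=dt/c$.

Write $t=m+v$ with $0<v<1$. For almost every $v$, the integer $m$ takes $c$ consecutive values. By Lemma~\ref{Larg} for~$\tau_0$, the integrand is a number of modulus one independent of~$m$, times
\[
e\big(sS_\th(m)+\xi'm\big)\,e^{-is\im L(\th+v\alpha+m\alpha,\,v)},
\]
for some real $\xi'$. Expand the last factor in its Fourier series in the first argument of~$L$. Each term of this series merely changes $\xi'$. By Theorem~\ref{Texp} and~(\ref{wiener}), the sum over $m$ is $\ll c^{1-\delta}(v(1-v))^{-1/2}$. It remains to integrate over $v$ and divide by~$c$.
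\end{proof}

\section{Koba--Nielsen integrals on Ford circles}\label{SKN}

\noindent Write $K(\bx)=g(\bx,\tau)\overline{g(\bx,\tau')}$ for the kernel in~(\ref{defJ}). By~(\ref{per}), $K$ and its logarithm are $\Z^2$-periodic. From (\ref{mod}) and the identity $g((-x,y),-\bar\tau)=-\overline{g((x,y),\tau)}$ we get
\begin{equation}\label{Jsym}
J(\g\tau,\g\tau')=J(\tau,\tau')\quad(\g\in\Gamma),\qquad J(-\bar\tau',-\bar\tau)=J(\tau,\tau').
\end{equation}
These identities hold in the domain of convergence, and they persist under analytic continuation.

\subsection{Uniform regularization}

Meromorphic continuation by resolution of singularities goes back to \cite{BG,At}, and was carried out for genus-zero Koba--Nielsen integrals in~\cite{BVZ}. We need a version whose bounds depend only on the isomorphism classes of the tori.

\begin{prop}\label{Preg}
The integrals $I$ and $J$ extend meromorphically to all complex $s_{ij}$, with poles only on the hyperplanes $s_S\in\{|S|-1,|S|,\dots\}$. The extensions are holomorphic in $\tau$ and $\bar\tau'$. For real $s_{ij}$ off these hyperplanes, and $\tau,\tau'\in\Gamma\K$, we have
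\begin{equation}\label{regform}
I=\int_X\Psi\prod_{i<j}e^{-is_{ij}\arg\Theta_{ij}}\,dx,\qquad
J=\int\Psi'\prod_{i<j}e^{-is_{ij}\arg K(\bx_i-\bx_j)}\,d\bx .
\end{equation}
Each of $\Psi$ and $\Psi'$ is a series $\sum_\chi\Psi_\chi\prod_i\chi_i(\bx_i)$ with $|\chi_i|=1$ and $\sum_\chi|\Psi_\chi|\ll1$, uniformly in $\tau$ and $\tau'$.
\end{prop}
\begin{proof}
\emph{Step 1. Complexification.} A coordinate $w=\zeta z/\sqrt{\im\tau}$, for a suitable $\zeta$ with $|\zeta|=1$, identifies $\C/(\Z+\tau\Z)$ with a flat torus $E$ of area one and modulus $\tau_0\in\K$. By (\ref{per}) and~(\ref{mod}),
\[
h=\log|g|=\log|\vartheta(z,\tau)|-\pi(\im z)^2/\im\tau
\]
is a function on $E\smallsetminus\{0\}$ that depends only on $\tau_0$, and $h-\log|w|$ is smooth near~$0$. Define $\tilde w$, $\tilde E$ and $\tilde h$ in the same way from the coordinate $\tilde z=x+y\bar\tau'$ and the function $\overline{g(\bx,\tau')}$.

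Let $B=E^{n-1}$ in the open case and $B=E^{n-1}\times\tilde E^{n-1}$ in the closed case, and call the coordinates $w_1,\dots,w_N$. Remove from the domain of integration the locus where two points coincide, and regard the result as a submanifold $\Sigma\subset B$. The integrand extends to a holomorphic function $Q$ near~$\Sigma$. Indeed, up to locally constant factors, $\Theta_{ij}$ and $K$ are the restrictions of
\[
e^{2\pi i(y_i-y_j)z}\,\vartheta(z,\tau)\qquad\text{and}\qquad
\exp\Big(\frac{\pi i(z-\tilde z)^2}{\tau-\bar\tau'}\Big)\,\vartheta(z,\tau)\,\overline{\vartheta(\bar{\tilde z},\tau')} .
\]
Our integral is $\int_\Sigma Q\,dw$, where $dw=dw_1\wedge\dots\wedge dw_N$, divided by the constant ratio of $dw|_\Sigma$ to the measure in (\ref{defI}) or~(\ref{defJ}).

Let $H$ be the function on $B$ given by $-\sum s_{ij}h(w_i-w_j)$, plus the same sum for $\tilde h$ in the closed case. For real exponents we have $|Q|=e^H$ on~$\Sigma$. Since $2\partial_zh=\vartheta'/\vartheta+2\pi i\im z/\im\tau$, and similarly for $\tilde h$, we find
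\begin{equation}\label{dlog}
\partial_{w_k}\log Q=2\,\partial_{w_k}H+\ell_k ,
\end{equation}
where $\ell_k$ is locally real-affine and vanishes on~$\Sigma$. The constants $b_{jk}=\partial_{w_j}\ell_k$ are linear in the $s_{ij}$ and are bounded independently of $\tau,\tau'$. This is because $\im\tau$, $\im\tau'$ and $\sqrt{\im\tau\im\tau'}$ are all at most $|\tau-\bar\tau'|$.

We also note that every monomial of degree $N$ in the $dw_k$ and $d\bar w_k$ restricts on $\Sigma$ to a constant multiple of $dw$, with a constant of modulus at most~1. In the open case this is clear. In the closed case $\Sigma$ is open in a product of 2-tori. On each factor, the products of two of the forms $dw,d\bar w,d\tilde w,d\bar{\tilde w}$ are multiples of $dx\wedge dy$ of modulus
\[
2,\qquad\frac{|\tau-\tau'|}{\sqrt{\im\tau\im\tau'}}\qquad\text{or}\qquad\frac{|\tau-\bar\tau'|}{\sqrt{\im\tau\im\tau'}} .
\]
The last of these is the largest, and it is the one given by $dw\wedge d\tilde w$.

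\smallskip
\emph{Step 2. Logarithmic forms.} Let $Z\to B$ be the Fulton--MacPherson compactification~\cite{FM} of the configurations of $n$ points of $E$ modulo translation. In the closed case, take its product with the same space for~$\tilde E$. These spaces form a smooth family as the moduli vary. The boundary is a normal crossing divisor, with one component $D$ for each subset $S$, $|S|\ge2$, and each factor. Along $D$, the difference of the points $i$ and $j$ in that factor vanishes to first order if $i,j\in S$, and does not vanish otherwise. The form $dw$ vanishes along $D$ to order $|S|-2$. We write $t_D$ for a local equation of $D$, and $I_D$ for the ideal $(t_D,\bar t_D)$ of smooth functions, and we put $\nu_D=|S|-1-s_S$.

Let $\mathcal A$ be the algebra of smooth logarithmic forms on~$Z$. Locally it is generated by the smooth forms together with the $dt_D/t_D$ and $d\bar t_D/\bar t_D$. By a \emph{logarithmic vector field} we mean a field of type $(1,0)$ that is locally a smooth combination of the $t_D\partial_{t_D}$ and the derivatives in the remaining coordinates. For each $D$, choose a logarithmic vector field $V_D$ congruent to $t_D\partial_{t_D}$ modulo $I_D$ times logarithmic fields. This condition does not depend on the adapted coordinates. So a partition of unity provides $V_D$, depending smoothly on the moduli of $E$ and~$\tilde E$.

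Let $\M=\mathcal A[\ell_1,\dots,\ell_N]$, and let $\mathcal L$ denote the Lie derivative. By~(\ref{dlog}), the operator $\mathcal N_D=Q^{-1}\mathcal L_{V_D}Q$ is given by
\[
\mathcal N_D=\mathcal L_{V_D}+2V_D(H)+\sum_kV_D(w_k)\,\ell_k,\qquad V_D(\ell_k)=\sum_jb_{jk}V_D(w_j).
\]
We read these formulas as defining an operator on $\M$, with the $\ell_k$ as indeterminates. The function $2V_D(H)$ is smooth on $Z$ and congruent to $-s_S$ modulo~$I_D$. Moreover $V_D$ maps smooth functions into $I_D$, and $dI_D\subset I_D\mathcal A$. Hence $\mathcal L_{V_D}\M\subset I_D\M$ and $(\mathcal N_D+s_S)\M\subset I_D\M$.

Put $\M_D^k=t_D^{|S|-1}I_D^k\M$. These submodules are preserved by every $\mathcal N_{D'}$, and $dw\in\M^0_D$. Locally $\M^k_D$ is spanned by the elements $t_D^{|S|-1+j}\,\bar t_D^{\,k-j}\mu$, with $0\le j\le k$ and $\mu\in\M$. Modulo $\M_D^{k+1}$, the operator $\mathcal N_D$ multiplies such an element by $\nu_D+j$. Therefore
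\[
R_{D,k}=\prod_{j=0}^k\Big(1-\frac{\mathcal N_D}{\nu_D+j}\Big)
\]
maps $\M^k_D$ into $\M^{k+1}_D$. Fix a large integer $k_0$. Let $R$ be the result of applying $R_{D,0},\dots,R_{D,k_0-1}$ in turn, for one component $D$ after another. Let $\omega$ be obtained from $R(dw)$ by putting all $\ell_k=0$. Then $\omega\in I_D^{k_0}\mathcal A$ for every~$D$. The form $\omega$ depends smoothly on the moduli of $E$ and $\tilde E$, and polynomially on the $b_{jk}$. It depends rationally on the $s_{ij}$, with poles only where some $\nu_D+j$ vanishes.

\smallskip
\emph{Step 3. Stokes' theorem.} The holomorphic top form $Q\,dw$ is closed, and the Lie derivative of a closed form $\beta$ is the exact form $d\iota_V\beta$. Thus $Q\,dw-Q\,R(dw)=d(Q\mu)$ for some $\mu\in\M$. When all $\re s_{ij}$ are sufficiently negative, $Q\mu|_\Sigma$ vanishes to high order where points coincide, and so
\begin{equation}\label{stokes}
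\int_\Sigma Q\,dw=\int_\Sigma Q\,\omega .
\end{equation}

In a chart of $Z$, let $\varrho$ be the least of the $|t_D|$. The coefficients of $\omega$ in the logarithmic basis are $O(\varrho^{k_0})$, and so are their derivatives along the $t_D\partial_{t_D}$, $\bar t_D\partial_{\bar t_D}$ and the remaining coordinate fields. Suppose that all $\re s_{ij}$ are below a given bound. Then passing to the basis $dw_k,d\bar w_k$, multiplying by $e^H$, and taking up to $N+1$ derivatives in the $w_k,\bar w_k$ costs a power of $\varrho$ that is independent of~$k_0$. So for large $k_0$ the coefficients of $e^H\omega$ extend by zero to $C^{N+1}$ functions on~$B$. Their norms are bounded uniformly for moduli in $\K$ and bounded $b_{jk}$.

For fixed $\tau,\tau'$, the functions $\arg\Theta_{ij}$ and $\arg K$ are bounded. Hence the right-hand side of~(\ref{stokes}) gives the meromorphic continuation, with the stated poles. It is locally continuous in $(s_{ij},\tau,\tau')$. Morera's theorem and the identity theorem in the $s_{ij}$ then show that the continuations are holomorphic in $\tau$ and $\bar\tau'$.

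Finally, let the exponents be real. By the end of Step~1, formula~(\ref{stokes}) has the form~(\ref{regform}), where $\Psi$ or $\Psi'$ is the restriction to $\Sigma$ of a function on $B$ of uniformly bounded $C^{N+1}$-norm. The torus $B$ has real dimension $2N$ and stays in a compact family. So the Fourier coefficients of this function are absolutely summable, with a uniform bound. Every character of $B$ restricts to a product of functions of modulus one of the individual~$\bx_i$.
\end{proof}

\subsection{The decay estimate}

Let $\|\g\|$ be the largest absolute value of an entry of~$\g$.

\begin{thm}\label{Tdecay}
For admissible parameters there is $\delta>0$ such that, for every compact $\K\subset\H$ and all $\tau_0,\tau'\in\K$ and $\g\in\Gamma$,
\[
I(\g\tau_0)\ll|c|^{-\delta}\quad(c\ne0),\qquad\qquad J(\g\tau_0,\tau')\ll\|\g\|^{-\delta}.
\]
\end{thm}
\begin{proof}
The integrands depend only on differences, so any one of the points may be the one fixed at the origin. As $n\ge3$, we can therefore number the points so that $s_{12}\ne0$. Let $\delta$ be the exponent of Theorem~\ref{Texp} for $s=s_{12}$. Put $\tau=\g\tau_0$ and suppose that $c\ge1$. By Proposition~\ref{Preg}, it is enough to bound the integrals~(\ref{regform}) with $\Psi$ and $\Psi'$ replaced by a single product $\prod\chi_i(\bx_i)$.

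Up to a null set, $X$ is a union of simplices in the cube $(0,1)^{n-1}$, each defined by an ordering of the~$x_i$. Fix one of them, say one with $x_1>x_2$, and fix $x_3,\dots,x_{n-1}$. The remaining integral has the form
\[
\iint F_1(x_1)\,F_2(x_2)\,k(x_1-x_2)\,dx_1dx_2 .
\]
Here $F_1,F_2$ are supported in $[0,1]$ and bounded by~1, and $k(x)$ equals $e^{-is_{12}\arg\Theta_{12}}$ on $(0,1)$ and zero elsewhere. By Plancherel's theorem, this integral is at most $\sup|\hat k|$. On $(0,1)$ the function $\Theta_{12}$ is a constant multiple of $e^{\pi ixy}g((x,y),\tau)$, where $y=|y_1-y_2|$. Thus $\sup|\hat k|\ll c^{-\delta}$ by Proposition~\ref{Pphase}. The case $x_1<x_2$ is the same, since $\Theta_{12}$ is even.

For $J$, the same argument on $\R^2/\Z^2$ reduces us to bounding the Fourier coefficients of $k=e^{-is_{12}\arg K}$. Fix $y\in(0,1)$. By~(\ref{prod}), and up to a constant of modulus one,
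\[
k(x,y)=e^{-is_{12}\arg g((x,y),\tau)}\;e^{\pi is_{12}(y-1)x}\;e^{is_{12}\im L(x,y)},
\]
where $L$ is formed with $\tau'\in\K$. Expand the last factor in its Fourier series, and use (\ref{wiener}) and Proposition~\ref{Pphase}. This bounds the Fourier coefficients of $k(\,\cdot\,,y)$ by $O\big(c^{-\delta}(y(1-y))^{-1/2}\big)$. Integration over $y$ gives $J(\g\tau_0,\tau')\ll c^{-\delta}$.

To replace $c$ by $\|\g\|$, enlarge $\K$ so that it is stable under $\iota\colon\tau\mapsto-1/\tau$. By~(\ref{Jsym}) we may then replace $\g$ by $\iota\g$, $\g\iota$ or $\iota\g\iota$. In this way any entry of $\g$ can be brought, up to sign, to the lower left position.
\end{proof}

\section{Open strings: proof of Theorem A}\label{Sopen}

\noindent Let $\Lambda$ be the oriented segment from $i$ to $i+1$. The Ford circle $C_{a/c}$, with its point of tangency to $\R$ removed, is the union of the arcs $\g\Lambda$ with $\g\infty=a/c$. Its length is $\pi/c^2$. Theorem~\ref{Tdecay} with $\K=\Lambda$ gives
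\begin{equation}\label{circle}
\int_{C_{a/c}}|I(\tau)|\,|d\tau|\ll c^{-2-\delta}.
\end{equation}
There are $O(c)$ fractions with denominator $c$ in $(\kappa_1,\kappa_2]$. This proves the assertions about convergence and the tail estimate.

To prove~(\ref{openformula}), let $N$ be larger than the denominators of $\kappa_1$ and~$\kappa_2$. For a fraction $\kappa$ of denominator at most $N$, let $p_N^-(\kappa)$ and $p_N^+(\kappa)$ be the points where $C_\kappa$ touches the circles of the preceding and the following such fraction. If $\kappa=a/c$ and the neighbour has denominator $c'$, then
\[
p^\pm_N(\kappa)=\kappa+\frac{\pm c'/c+i}{c^2+c'^2},\qquad c+c'>N .
\]
So $p_N^\pm(\kappa)$ tends to $\kappa$ from the right, respectively from the left, as $N\to\infty$.

The clockwise arcs of $C_\kappa$ from $p_N^-(\kappa)$ to $p_N^+(\kappa)$, for $\kappa_1<\kappa\le\kappa_2$, join to form Rademacher's path from $p_N^+(\kappa_1)$ to $p_N^+(\kappa_2)$. For large $N$ both endpoints lie on $P(\kappa_1,\kappa_2)$. By Cauchy's theorem, the integrals of $I$ between these points along the two paths agree. As $N\to\infty$ each arc exhausts its circle, so (\ref{circle}) and dominated convergence give~(\ref{openformula}).\qed

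\section{Closed strings: proof of Theorem B}\label{Sclosed}

\noindent The bound for $J$ in Theorem~\ref{Tdecay} is the decay hypothesis of~\cite{BCEHM}, in the form stated in \cite[(3.5)]{BEM}. Theorem~B can therefore be deduced from the general formula of~\cite{BCEHM}. For completeness we give a direct derivation of that formula for our integrand.

\subsection{Integrals over pairs of arcs}

Put $\s=-\tt$, a variable in the lower half-plane, and
\[
F(\tau,\s)=f(\tau,-\s)=-4\,(\tau-\s)^{-2}J(\tau,\bar\s).
\]
By~(\ref{Jsym}), the form $F\,d\tau\,d\s$ is invariant under the diagonal action of~$\Gamma$, and $F(1-\s,1-\tau)=F(\tau,\s)$. For $\g\in\Gamma$ and a function $w(\tau,\s)$ define
\[
\langle\g,w\rangle=\int_{\tau\in\Lambda}\int_{\bar\s\in\g\Lambda}w\,F\,d\tau\,d\s,\qquad\varphi(\g)=\langle\g,1\rangle .
\]
We represent elements of $\Gamma$ by matrices with $c\ge0$, and we put $T\tau=\tau+1$ and $U\tau=1-1/\tau$. The arcs $\Lambda$, $U\Lambda$, $U^2\Lambda$ form the clockwise boundary of the curvilinear triangle $\Delta$ with vertices $i$, $i+1$, $(i+1)/2$. Cauchy's theorem in $\s$, and in $\tau$, gives
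\begin{equation}\label{three}
\sum_{j=0}^2\varphi(\g U^j)=\sum_{j=0}^2\varphi(U^j\g)=0 .
\end{equation}

All the rearrangements below are justified by the following estimate.

\begin{lemma}\label{Labs}
Let $|\varphi|(\g)$ be the integral of $|F|\,|d\tau|\,|d\s|$ over the domain defining $\varphi(\g)$. Then $\sum_k(1+|k|)\,|\varphi|(T^k)<\infty$. For each $c\ge1$, the sum over the $\g$ with lower left entry $c$ satisfies
\[
\sum_\g\Big(1+\Big|\frac ac\Big|+\Big|\frac dc\Big|+|\ds(a,c)|\Big)\,|\varphi|(\g)\ll c^{-1-\delta}\log^2(2c).
\]
\end{lemma}
\begin{proof}
For $\tau\in\Lambda$ and $\tau'\in\g\Lambda$ we have
\[
\frac{|\tau-\bar\tau'|^2}{\im\tau\im\tau'}=2+2\cosh{\rm dist}(\tau,\tau')\asymp\|\g\|^2 .
\]
Both arcs have hyperbolic length~1, so Theorem~\ref{Tdecay} gives $|\varphi|(\g)\ll\|\g\|^{-2-\delta}$. This proves the first claim.

For $c\ge1$ we have $\|\g\|\asymp c\,(1+|a/c|)(1+|d/c|)$, and the class of $a$ modulo $c$ determines that of~$d$. Summing over $a$ and $d$ within their classes, we bound our sum by $O(c^{-2-\delta})\sum_{a\bmod c}(1+|\ds(a,c)|)$. Now \cite{RG}
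\[
\ds(a,c)=\frac1{4c}\sum_{k=1}^{c-1}\cot\frac{\pi k}c\,\cot\frac{\pi ka}c .
\]
For fixed $k$, as $a$ runs over the reduced classes, $ka$ takes each non-zero multiple of $(k,c)$ modulo $c$ at most $(k,c)$ times. Hence $\sum_a|\cot(\pi ka/c)|\ll c\log(2c)$, and $\sum_a|\ds(a,c)|\ll c\log^2(2c)$.
\end{proof}

\begin{prop}\label{Pamp}
The integrals (\ref{defA}) converge absolutely, and
\[
A^\pm=\frac i{12}\Big(3\sum_{k\in\Z}(\sgn k\pm1)\,\varphi(T^k)-\varphi(U)+\varphi(U^2)\Big).
\]
\end{prop}
\begin{proof}
Let $O$ be the integral of $F(\xi+i,\xi'-i)$ over $0<\xi<\xi'<1$. The first term of~(\ref{defA}) is one third of the corresponding integral over~$\Delta$, so it equals $\frac i6\int_\Delta F(\tau,\bar\tau)\,d\tau\wedge d\bar\tau$. We apply Stokes' theorem to the form $\big(\int_i^\tau F(w,\bar\tau)\,dw\big)d\bar\tau$, taking the inner integral clockwise along the boundary. By $\Gamma$-invariance the result is
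\[
-\tfrac i6\big(3\,O+2\varphi(U)+\varphi(U^2)\big).
\]

In the second term put $\tau_2=1\pm it$, so that $\tau=\tau_1\mp t+i$ and $\s=\tau_1\pm t-i$. By periodicity, this term is $\pm\frac i2$ times the integral of $F(\xi+i,\xi'-i)$ over $0<\xi<1$, $\pm(\xi'-\xi)>0$. It converges absolutely by Lemma~\ref{Labs}. Thus
\[
A^+=\frac i2\sum_{k\ge1}\varphi(T^k)-\frac i6\big(2\varphi(U)+\varphi(U^2)\big),\qquad A^+-A^-=\frac i2\sum_{k\in\Z}\varphi(T^k).
\]
The proposition follows on using $\varphi(1)+\varphi(U)+\varphi(U^2)=0$.
\end{proof}

\subsection{Dedekind sums and the end of the proof}

Rademacher's function $\Phi$ on $\Gamma$ is defined by $\Phi(T^k)=k$ and, for $c>0$, by $\Phi(\g)=(a+d)/c-12\,\ds(a,c)$. It satisfies \cite[Chapter~4]{RG}
\begin{equation}\label{cocycle}
\Phi(\g_1\g_2)=\Phi(\g_1)+\Phi(\g_2)-3\sgn(c_1c_2c_3),
\end{equation}
where $c_1,c_2,c_3$ are the lower left entries of matrices $\g_1$, $\g_2$ and their product. The sign here equals $o(\infty,\g_1\infty,\g_1\g_2\infty)$, where $o$ is the $\Gamma$-invariant alternating function on triples of cusps with $o(\infty,p,q)=\sgn(p-q)$.

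\begin{lemma}\label{LPhi}
We have
\[
-\sum_{\g\in\Gamma}\Phi(\g)\varphi(\g)=3\sum_{k\in\Z}\sgn(k)\,\varphi(T^k)-\varphi(U)+\varphi(U^2).
\]
\end{lemma}
\begin{proof}
We sum over the double cosets $\langle U\rangle\g\langle U\rangle$. Since $\Phi(U)=1$ and $\Phi(U^2)=-1$, the trivial double coset gives the last two terms.

Every other double coset consists of nine elements $U^{-j}\g U^k$, with $0\le j,k\le2$. The cusps $v_k=\g U^k\infty$ are the vertices of a Farey triangle different from $(\infty,1,0)$. So we can choose $\g$ in such a way that all $v_k$ lie in $[0,1]$. By~(\ref{cocycle}),
\[
\Phi(U^{-j}\g U^k)=\Phi(U^{-j})+\Phi(\g U^k)-3\,o(U^j\infty,\infty,v_k).
\]
The value of $o$ here is $0$, $\sgn(v_k-1)$ and $\sgn(v_k)$ for $j=0,1,2$ respectively. It is independent of $k$, except when $(j,v_k)=(1,1)$ or $(2,0)$.

These exceptions are exactly the cases in which $U^{-j}\g U^k$ is a translation~$T^m$. We have $m>0$ in the first case and $m<0$ in the second, because $U^{-1}[0,1]=[1,\infty]$ and $U^{-2}[0,1]=[-\infty,0]$. So on this double coset $\Phi$ is the sum of a function of~$j$, a function of~$k$, and the function equal to $-3\sgn m$ at $T^m$ and to zero elsewhere. By~(\ref{three}), the first two contribute nothing.
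\end{proof}

\begin{proof}[Proof of Theorem B]
The arcs $\g\Lambda$ run counterclockwise along the Ford circles. As $\tt$ runs clockwise along $C_{a/c}$, the point $\bar\s=-\overline{\tt}$ runs counterclockwise along $C_{-a/c}$. In~(\ref{defAac}) we cut both contours into arcs, and translate the first arc to~$\Lambda$. Using $d\tt=-d\s$ and $\ds(-a,c)=-\ds(a,c)$, we obtain
\begin{equation}\label{unfold}
\sum_{a\bmod c}A^\pm_{a/c}=\frac i{12}\sum_\g\langle\g,\,w_\g\mp3\rangle,\qquad w_\g=\tau+\s-\frac{2a}c+12\,\ds(a,c).
\end{equation}
On the right, $\g$ runs over the elements with lower left entry~$c$, and $a$ is the upper left entry of~$\g$. On the domain of integration $|\s|\le|a/c|+2$ and $|\g^{-1}\tau|\le|d/c|+2$. So Lemma~\ref{Labs} proves the assertions about convergence and the tail estimate.

By~(\ref{three}) we have $\sum_{\g\in\Gamma}\varphi(\g)=0$. Hence, after summation over~$c$, the constants $\mp3$ in~(\ref{unfold}) contribute $\pm\frac i4\sum_k\varphi(T^k)$. In view of Proposition~\ref{Pamp} and Lemma~\ref{LPhi}, it remains to prove that
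\begin{equation}\label{last}
\sum_{c>0}\langle\g,w_\g\rangle=-\sum_{\g\in\Gamma}\Phi(\g)\varphi(\g).
\end{equation}

The reflection $\tau\mapsto1-\bar\tau$ reverses~$\Lambda$. It conjugates $\g$ to the inverse of an element
\[
\g^\dagger=\begin{pmatrix}d+c&*\\c&a-c\end{pmatrix},
\]
and $\g\mapsto\g^\dagger$ is an involution. In $\langle\g,w_\g\rangle$ we make the substitution $(\tau,\s)\mapsto(1-\s,1-\tau)$, and then apply $\g^\dagger$ to both variables. Since $\ds(a,c)=\ds(d,c)$, this gives $\langle\g,w_\g\rangle=\langle\g^\dagger,w'_{\g^\dagger}\rangle$, where
\[
w'_\g=-\g^{-1}\tau-\g^{-1}\s-\frac{2d}c+12\,\ds(a,c).
\]
On the left of~(\ref{last}) we may therefore replace $w_\g$ by
\[
\tfrac12(w_\g+w'_\g)=\tfrac12(\tau+\s)-\tfrac12(\g^{-1}\tau+\g^{-1}\s)-\Phi(\g).
\]
The right-hand side of this formula vanishes for $\g=T^k$, so the sum can be extended to all of~$\Gamma$.

Finally, $\sum_\g\langle\g,\tau+\s\rangle=0$, by Cauchy's theorem in $\s$ applied to each coset $\g\langle U\rangle$. Likewise $\sum_\g\langle\g,\g^{-1}\tau+\g^{-1}\s\rangle=0$, by Cauchy's theorem in $\g^{-1}\tau$ applied to each coset $\langle U\rangle\g$. Both series converge absolutely by Lemma~\ref{Labs}. This proves~(\ref{last}).
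\end{proof}

\begin{thebibliography}{99}
\bibitem{At} M.~F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.
\bibitem{BCEHM} M.~M. Baccianti, J.~Chandra, L.~Eberhardt, T.~Hartman and S.~Mizera, \emph{Rademacher expansion of modular integrals}, SciPost Phys. \textbf{19} (2025), 103; arXiv:2501.13827.
\bibitem{BEM} M.~M. Baccianti, L.~Eberhardt and S.~Mizera, \emph{One-loop four-graviton string amplitude at finite $\alpha'$}, SciPost Phys. \textbf{20} (2026), 052; arXiv:2507.22105.
\bibitem{BEM2} M.~M. Baccianti, L.~Eberhardt and S.~Mizera, \emph{Precision asymptotics of string amplitudes}, arXiv:2601.09707.
\bibitem{BG} I.~N. Bernstein and S.~I. Gelfand, \emph{Meromorphic property of the functions $P^\lambda$}, Funct. Anal. Appl. \textbf{3} (1969), 68--69.
\bibitem{BVZ} M.~Bocardo-Gaspar, W.~Veys and W.~A. Z\'u\~niga-Galindo, \emph{Meromorphic continuation of Koba--Nielsen string amplitudes}, arXiv:1905.10879.
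\bibitem{BS} A.~I. Bufetov and B.~Solomyak, \emph{The H\"older property for the spectrum of translation flows in genus two}, Israel J. Math. \textbf{223} (2018), 205--259.
\bibitem{Do} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. \textbf{147} (1998), 357--390.
\bibitem{EM} L.~Eberhardt and S.~Mizera, \emph{Evaluating one-loop string amplitudes}, SciPost Phys. \textbf{15} (2023), 119; arXiv:2302.12733.
\bibitem{EM2} L.~Eberhardt and S.~Mizera, \emph{Summing up superstring scattering}, arXiv:2612.19003.
\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.
\bibitem{GSW} M.~B. Green, J.~H. Schwarz and E.~Witten, \emph{Superstring Theory}, vol.~2, Cambridge University Press, 1987.
\bibitem{KL} D.~Kubert and S.~Lang, \emph{Modular Units}, Springer, 1981.
\bibitem{vN} J.~von Neumann, \emph{Zur Operatorenmethode in der klassischen Mechanik}, Ann. of Math. \textbf{33} (1932), 587--642.
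\bibitem{Ra} H.~Rademacher, \emph{On the expansion of the partition function in a series}, Ann. of Math. \textbf{44} (1943), 416--422.
\bibitem{RG} H.~Rademacher and E.~Grosswald, \emph{Dedekind Sums}, Carus Mathematical Monographs 16, MAA, 1972.
\bibitem{Ti} E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\bibitem{Wi} E.~Witten, \emph{The Feynman $i\varepsilon$ in string theory}, JHEP \textbf{04} (2015), 055; arXiv:1307.5124.
\end{thebibliography}

\end{document}
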